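\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\M}{\widetilde{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
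\allowdisplaybreaks

\title[Sparse domination for arbitrary measures and lattices]{Sparse domination of the lattice maximal operator for arbitrary measures and Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sparse domination of the dyadic lattice Hardy--Littlewood maximal operator for every Banach lattice, every locally finite Borel measure and every exponent. Depending on the measure, the domination always holds, is equivalent to an upper estimate, or is equivalent to an upper estimate together with the Hardy--Littlewood property. The characterization is quantitative, and it determines the $L^p$-norm of the maximal operator for each lattice and each measure up to a factor depending only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Since Lerner's proof of the $A_2$ theorem \cite{Le13}, domination by \emph{sparse operators} has been a standard route to sharp weighted estimates. For maximal operators with values in a lattice, the sum in the sparse operator can often be replaced by a smaller norm. Cruz-Uribe, Martell and P\'erez \cite{CMP12} showed this for $\ell^q$, and H\"anninen and Lorist \cite{HL19} related it to the convexity of a general Banach lattice. Extensions to other operators and to the multilinear setting are in \cite{Lo21,LN22}.

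We consider this domination without any assumption on the lattice or the measure. Throughout, $E\neq\{0\}$ is a Banach lattice, $\mu\neq 0$ is a locally finite Borel measure on $\R^d$, and dyadic cubes belong to a fixed dyadic system. We write $\ip{f}^\mu_Q$ for the $\mu$-average of $f$ over $Q$, and we disregard cubes of measure zero. A collection $\mc{S}$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_S\subseteq S$, $S\in\mc{S}$, with $\mu(E_S)\geq\frac12\mu(S)$. A \emph{symmetric norm} $Y$ is a norm on the finitely supported real sequences which is invariant under permutations and changes of sign, and for which $\nrm{(1,0,0,\dots)}_Y=1$. We compare two operators:
\begin{itemize}
\item For a finite collection $\mc{D}$ of dyadic cubes, the \emph{dyadic lattice maximal operator} acts on locally integrable $f\colon\R^d\to E$ by
\[
\M^\mu_{\mc{D}}f(x):=\sup_{Q\in\mc{D}}\ip{\abs{f}}^\mu_Q\ind_Q(x).
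\]
\item For a finite sparse collection $\mc{S}$, the \emph{sparse operator} associated with $Y$ acts on scalar functions by
\[
\mc{A}^\mu_{Y,\mc{S}}g(x):=\nrm[\big]{\big(\ip{\abs{g}}^\mu_S\ind_S(x)\big)_{S\in\mc{S}}}_Y.
\]
For $Y=\ell^q$ with $q\in[1,\infty]$ we denote it by $\mc{A}^\mu_{q,\mc{S}}$.
\end{itemize}
Let $C(E,\mu,Y)\in[1,\infty]$ be the infimum of the constants $C$ such that, for all $\mc{D}$ and $f$, some sparse $\mc{S}\subseteq\mc{D}$ satisfies
\begin{equation}\label{eq:domination}
\nrm[\big]{\M^\mu_{\mc{D}}f}_E\leq C\,\mc{A}^\mu_{Y,\mc{S}}(\nrm{f}_E)\qquad\mu\text{-a.e.}
\end{equation}

\begin{problem}\label{prob:main}
For which $E$, $\mu$ and $Y$ is $C(E,\mu,Y)$ finite, and how large is it?
\end{problem}

The results of \cite{HL19} concern $Y=\ell^q$. If $\mu(\R^d)=\infty$, then \eqref{eq:domination} forces $E$ to be $r$-convex for all $r<q$. Conversely, \eqref{eq:domination} holds if $E$ is $q$-convex and has the Hardy--Littlewood property. These results do not settle the critical exponent $q^*:=\sup\{q: E\text{ is $q$-convex}\}$, and they give no necessary condition for finite measures. Moreover, the necessity of the Hardy--Littlewood property is obtained there only for the Lebesgue measure.

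Our answer involves two numbers attached to the measure. A \emph{halving chain} of length $n$ is a sequence of dyadic cubes $Q_1\supseteq\dots\supseteq Q_n$ of positive measure with $\mu(Q_{k+1})\leq\frac12\mu(Q_k)$. For a dyadic cube $R$ and $x\in R$, let $N_R(x)$ be the supremum of the lengths of the halving chains with $R\supseteq Q_1$ and $x\in Q_n$. The \emph{mean depth} and the \emph{depth} of $\mu$ are
\[
N_1(\mu):=\sup_R\,\ip{N_R}^\mu_R,\qquad N_\infty(\mu):=\sup_R\,\sup_{x\in R}N_R(x).
\]
Thus $1\leq N_1(\mu)\leq N_\infty(\mu)\leq\infty$.

The lattice enters through two sequences of constants. Let $\mc{I}_n$ consist of the dyadic subintervals of $[0,1)$ of length at least $2^{-n}$, and put
\[
H_n(E):=\nrm[\big]{\M^{\mathrm{d}x}_{\mc{I}_n}}_{L^2(\mathrm{d}x;E)\to L^2(\mathrm{d}x;E)}.
\]
Let $U_n(E,Y)$ be the least constant such that
\[
\nrm[\Big]{\sup_{1\leq k\leq n}\abs{e_k}}_E\leq U_n(E,Y)\,\nrm[\big]{(\nrm{e_k}_E)_{k=1}^n}_Y,\qquad e_1,\dots,e_n\in E.
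\]
We set $H_t:=H_{\lceil t\rceil}$ for real $t\geq1$, and we let $H_\infty$ and $U_\infty$ be the suprema over $n$. The condition $H_\infty(E)<\infty$ is the \emph{Hardy--Littlewood property}. If $U_\infty(E,Y)<\infty$, we say that $E$ has an \emph{upper $Y$-estimate}. For $Y=\ell^q$ this is the classical upper $q$-estimate.

We begin with the necessary conditions, which are our main result.

\begin{theorem}\label{theorem:necessity}
For every Banach lattice $E$, every locally finite Borel measure $\mu$ and every symmetric norm $Y$,
\[
U_{N_\infty(\mu)}(E,Y)\leq 2\,C(E,\mu,Y)\qquad\text{and}\qquad H_{N_1(\mu)}(E)\leq 96\,C(E,\mu,Y).
\]
\end{theorem}

The first inequality uses the test function of \cite{HL19}. For the second we must realize an arbitrary martingale on the dyadic cubes of $\mu$. The closest earlier work is that of Kazaniecki and M\"uller \cite{KM22}, who showed that a Carleson condition decides whether an atomic filtration detects the martingale type of a Banach space. See also \cite{KKN26} for embeddings into filtrations whose atoms become uniformly small. These constructions spend many generations of atoms on each step of the martingale. We use a random construction which spends one halving per step, and this yields the correct dependence on $N_1(\mu)$.

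The same two conditions are sufficient.

\begin{theorem}\label{theorem:sufficiency}
For every Banach lattice $E$, every locally finite Borel measure $\mu$ and every symmetric norm $Y$,
\[
C(E,\mu,Y)\leq 192\,H_{N_1(\mu)}(E)\,U_{N_\infty(\mu)}(E,Y).
\]
\end{theorem}

So, up to absolute factors, $C(E,\mu,Y)$ lies between the maximum and the product of the two constants. Neither bound can be improved in terms of these constants (Proposition \ref{prop:optimal}). Since $H_n$ and $U_n$ are finite for finite $n$, the two theorems give the following solution of Problem \ref{prob:main}.

\begin{corollary}[Three classes of measures]\label{corollary:classes}
Let $E$ be a Banach lattice, $\mu$ a locally finite Borel measure and $Y$ a symmetric norm.
\begin{enumerate}[(i)]
\item If $N_\infty(\mu)<\infty$, then the domination \eqref{eq:domination} holds.
\item If $N_1(\mu)<\infty=N_\infty(\mu)$, then it holds if and only if $E$ has an upper $Y$-estimate.
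\item If $N_1(\mu)=\infty$, then it holds if and only if $E$ has an upper $Y$-estimate and the Hardy--Littlewood property.
\end{enumerate}
\end{corollary}

H\"anninen \cite[Appendix A.2]{Ha17} proved that, up to a constant, the norm of the lattice maximal operator is largest for the Lebesgue measure. The case $Y=\ell^1$ of our theorems gives the size of this norm for every measure.

\begin{corollary}[The norm is determined by the mean depth]\label{corollary:norm}
For every Banach lattice $E$, every locally finite Borel measure $\mu$ and every $p\in(1,\infty)$,
\[
\sup_{\mc{D}}\nrm[\big]{\M^\mu_{\mc{D}}}_{L^p(\mu;E)\to L^p(\mu;E)}\eqsim_p H_{N_1(\mu)}(E).
\]
\end{corollary}

\begin{remark}
It was asked in \cite{HL19} whether domination with the exponent $q^*$ implies $q^*$-convexity. It does not, and the domination may hold or fail at $q^*$; see Example \ref{example:critical}. For this particular consequence it is enough to notice that the stopping argument of \cite{HL19} needs only an upper $q$-estimate. That hypothesis already appears, together with the Hardy--Littlewood property, in \cite[Theorem 2.3]{SMR26}, and we claim no priority for the observation.
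\end{remark}

Section \ref{section:preliminaries} collects basic facts and examples. Theorem \ref{theorem:necessity} is proved in Section \ref{section:necessity}. Section \ref{section:sufficiency} contains the proofs of Theorem \ref{theorem:sufficiency} and Corollary \ref{corollary:norm}, and the optimality of the bounds. In Section \ref{section:weights} we determine, for each lattice with the Hardy--Littlewood property, exactly which powers of $[w]_{A_p}$ bound the non-dyadic maximal operator. Appendix \ref{section:appendix} contains a weak-type estimate for martingales which is used in Section \ref{section:sufficiency}.

\section{Preliminaries}\label{section:preliminaries}

A symmetric norm is monotone in the moduli of the coordinates, and it satisfies $\nrm{a}_{\ell^\infty}\leq\nrm{a}_Y\leq\nrm{a}_{\ell^1}$. If $\mc{S}$ is sparse, $c_S\geq0$ and $p\in(1,\infty)$, then duality and Doob's inequality give
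\begin{equation}\label{eq:sparsebound}
\nrm[\Big]{\sum_{S\in\mc{S}}c_S\ind_S}_{L^p(\mu)}\leq 2p\,\nrm[\Big]{\sum_{S\in\mc{S}}c_S\ind_{E_S}}_{L^p(\mu)}.
\end{equation}
A second application of Doob's inequality shows that $\mc{A}^\mu_{Y,\mc{S}}$ has norm at most $2pp'$ on $L^p(\mu)$.

The longest halving chains can be found greedily.

\begin{definition}[Halving cubes]
The \emph{halving children} of a dyadic cube $Q$ are the maximal dyadic cubes $Q'\subseteq Q$ with $0<\mu(Q')\leq\frac12\mu(Q)$. Let $\mc{G}_0(R):=\{R\}$, let $\mc{G}_{k+1}(R)$ consist of the halving children of the cubes in $\mc{G}_k(R)$, and put $\mc{G}(R):=\bigcup_{k\geq0}\mc{G}_k(R)$. The cubes in $\mc{G}_k(R)$ are said to have \emph{generation} $k$.
\end{definition}

The cubes of each generation are pairwise disjoint. If $Q_1\supseteq\dots\supseteq Q_n$ is a halving chain in $R$, then by induction $Q_{k+1}$ lies in a cube of $\mc{G}_k(R)$. Conversely, a cube of $\mc{G}_k(R)$ and its ancestors in $\mc{G}(R)$ form a halving chain. Hence
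\begin{equation}\label{eq:levelsets}
\{x\in R:N_R(x)>k\}=\bigcup_{Q\in\mc{G}_k(R)}Q,\qquad k\geq0.
\end{equation}

\begin{example}All three classes in Corollary \ref{corollary:classes} occur.
\begin{itemize}
\item A finitely supported measure has finite depth. A measure of infinite mass has infinite depth, since some increasing sequence of dyadic cubes then has unbounded measure.
\item Let $\mu=\sum_{j\geq0}\delta_{2^j}$ on $\R$, with the standard dyadic system. Only intervals with at least two atoms have halving children, and these intervals are nested. So at most one interval of $\mc{G}_k(R)$ has halving children, and $\mu(N_R>k+1)\leq2^{-k}\mu(R)$. Thus $N_1(\mu)\leq3$, while $N_\infty(\mu)=\infty$.
\item If $\mu$ is not purely atomic, then $N_1(\mu)=\infty$, because $N_R(x)=\infty$ for almost every $x\in R$ that is not an atom. The counting measure on $\mathbb{Z}$ also has infinite mean depth.
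\end{itemize}
\end{example}

The sequences $H_n=H_n(E)$ and $U_n=U_n(E,Y)$ are nondecreasing, and
\begin{equation}\label{eq:subadditive}
\begin{aligned}
1&\leq H_n\leq n+1, & H_{n+m}&\leq H_n+H_m,\\
1&\leq U_n\leq n, & U_{n+m}&\leq U_n+U_m.
\end{aligned}
\end{equation}
For the subadditivity of $H_n$, write $\mc{I}_{n+m}$ as the union of $\mc{I}_n$ and $2^n$ rescaled copies of $\mc{I}_m$ on disjoint intervals. The other statements are immediate. The Hardy--Littlewood property does not depend on the choice $p=2$, $d=1$; see \cite{GMT93} or Corollary \ref{corollary:norm}.

For $q\in(1,\infty)$, the upper $q$-estimate is usually defined with disjoint vectors. This is equivalent to $U_\infty(E,\ell^q)<\infty$ by \cite[Proposition 1.f.6]{LT79}. It follows from $q$-convexity, and it implies $r$-convexity for all $r<q$ \cite[Theorem 1.f.7]{LT79}.

\begin{definition}[Optimal upper norm]
For a finitely supported sequence $a$, let
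\[
\nrm{a}_{E_U}:=\sup\Big\{\nrm[\Big]{\sup_k\abs{a_ke_k}}_E:\nrm{e_k}_E\leq1\text{ for all }k\Big\}.
\]
\end{definition}

This is a version of the optimal upper sequence space of Astashkin and Nilsson \cite{AN23}, who use disjoint vectors. It is a symmetric norm with $U_\infty(E,E_U)=1$, and $\nrm{a}_{E_U}\leq U_\infty(E,Y)\nrm{a}_Y$ for every $Y$. Hence, for a measure of infinite depth, $E_U$ is up to a constant the smallest norm admissible in \eqref{eq:domination}, provided that there is one.

\begin{example}\label{example:critical}
Let $q\in(1,\infty)$. Reflexive Lorentz and Orlicz spaces have the Hardy--Littlewood property; see \cite[Section 2]{HL19}.
\begin{itemize}
\item Let $E=L^{q,s}(0,1)$ with $q<s<\infty$. Then $\nrm{e}_E^q$ is comparable to the norm of $\lambda\mapsto\lambda^q\abs{\{\abs{e}>\lambda\}}$ in $L^{s/q}(\mathrm{d}\lambda/\lambda)$, so Minkowski's inequality gives an upper $q$-estimate. As recalled in \cite[Section 1]{HL19}, $E$ is not $q$-convex. Thus $q^*=q$, and the domination holds with this exponent.
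\item Let $E=L^\Phi(0,1)$ with $\Phi(t)\eqsim t^q/\log(\mathrm{e}+t)$. For $r<q$ and $\lambda\leq1$ we have $\Phi(\lambda t)\lesssim_r\lambda^r\Phi(t)$, which gives an upper $r$-estimate. The indicator of an interval of length $1/n$, $n\geq2$, has norm comparable to $(n\log n)^{-1/q}$, so $U_n(E,\ell^q)\gtrsim(\log n)^{1/q}$. Thus $q^*=q$, and the domination with this exponent fails for every measure of infinite depth.
\end{itemize}
\end{example}

\begin{example}\label{example:Z}
Let $q\in[1,\infty)$ and $Z_n:=\ell^\infty(\ell^q_n)$, so that $U_\infty(Z_n,\ell^q)=1$. Let $I$ range over the intervals of length $2^{-n}$ in $\mc{I}_n$, let $I^{(k)}$ be the $k$-th dyadic ancestor of $I$, and define $g\colon[0,1)\to Z_n$ by
\[
g(x):=\Big(\big(\ind_{I^{(k)}\setminus I^{(k-1)}}(x)\big)_{k=1}^n\Big)_I.
\]
The $(I,k)$-coordinate of the average of $g$ over $I^{(k)}$ equals $\frac12$. Therefore
\begin{equation}\label{eq:g}
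\nrm{g(x)}_{Z_n}\leq1,\qquad\nrm[\big]{\M^{\mathrm{d}x}_{\mc{I}_n}g(x)}_{Z_n}\geq\tfrac12n^{1/q},\qquad x\in[0,1).
\end{equation}
Together with Doob's inequality this gives $\frac12n^{1/q}\leq H_n(\ell^\infty(\ell^q))\leq2(n+1)^{1/q}$. Our theorems then show that both depths can be read off from domination constants: for $1<r<q$ and every $\mu$,
\[
C(\ell^\infty(\ell^q),\mu,\ell^q)\eqsim N_1(\mu)^{1/q},\qquad C(\ell^r,\mu,\ell^q)\eqsim_r N_\infty(\mu)^{1/r-1/q}.
\]
\end{example}

\section{Domination forces upper estimates and maximal inequalities}\label{section:necessity}

This section is devoted to Theorem \ref{theorem:necessity}. The main step is to transfer a maximal inequality from the halving cubes to arbitrary martingales.

A \emph{positive martingale of length $n$} consists of a probability space $(\Omega,\PP)$, successively finer finite partitions $\mc{P}_0=\{\Omega\},\mc{P}_1,\dots,\mc{P}_n$ into atoms of positive probability, and a function $F\colon\Omega\to E_+$ which is constant on the atoms of $\mc{P}_n$. We write $\EE_k$ for the conditional expectation with respect to $\mc{P}_k$, and put $F_k:=\EE_kF$ and $F^*:=\sup_{0\leq k\leq n}F_k$.

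\begin{proposition}[Transference]\label{prop:transference}
Let $R$ be a dyadic cube and $n\in\N$. Suppose that $\M^\mu_{\mc{D}}$ has norm at most $K$ on $L^2(\mu;E)$ for every finite $\mc{D}\subseteq\bigcup_{k=0}^n\mc{G}_k(R)$. Then every positive martingale of length $n$ satisfies
\[
\frac{\mu(N_R>n)}{\mu(R)}\,\EE\nrm{F^*}_E^2\leq4K^2\,\EE\nrm{F}_E^2.
\]
\end{proposition}

We run the martingale down the tree of halving cubes. As in decoupling arguments, different children receive conditionally independent continuations. The resulting averages need not be close to the values of the martingale, but in conditional mean they dominate half of these values.

\begin{proof}
We may assume that $\mc{G}_n(R)$ is nonempty. Let $\mc{L}\subseteq\mc{G}_n(R)$ be finite and nonempty, and let $\mc{D}$ consist of the cubes of $\mc{L}$ and their ancestors in $\mc{G}(R)$. For $Q\in\mc{D}$, let $Q^\circ$ be $Q$ minus those of its halving children that belong to $\mc{D}$. The sets $Q^\circ$ partition $R$.

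We give each $Q\in\mc{D}$ of generation $k$ a random label $A(Q)\in\mc{P}_k$. Put $A(R):=\Omega$. Given the labels up to generation $k$, choose those of generation $k+1$ independently, so that a child of $Q$ receives the label $A'$ with probability $\PP(A'\mid A(Q))$. Let $v_Q\in E_+$ be the average of $F$ over $A(Q)$, and define the random function
\[
f:=\sum_{Q\in\mc{D}}v_Q\ind_{Q^\circ}.
\]
Write $\mathbf{E}$ for the expectation over the labels. Along every branch $R=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_n\in\mc{L}$ of $\mc{D}$, the sequence $(v_{Q_k})_{k=0}^n$ has the same law as $(F_k)_{k=0}^n$. In particular,
\begin{equation}\label{eq:input}
\mathbf{E}\,\nrm{f}^2_{L^2(\mu;E)}\leq\mu(R)\,\EE\nrm{F}_E^2.
\end{equation}

Fix a branch, put $Q_{n+1}:=\varnothing$, and let $\mathbf{E}'$ be the conditional expectation given $A(Q_0),\dots,A(Q_n)$. Consider a cube $Q\in\mc{D}$ with $Q\subseteq Q_k$ and $Q\not\subseteq Q_{k+1}$. Either $Q=Q_k$, or the path from $Q_k$ to $Q$ leaves the branch at its first step. In the latter case the labels along this path are, given $A(Q_k)$, independent of the labels on the branch. In both cases the martingale property gives $\mathbf{E}'v_Q=v_{Q_k}$. The sets $Q^\circ$ of these cubes partition $Q_k\setminus Q_{k+1}$. Since $f\geq0$, it follows that
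\[
\mathbf{E}'\ip{f}^\mu_{Q_k}\geq\frac{\mu(Q_k\setminus Q_{k+1})}{\mu(Q_k)}\,v_{Q_k}\geq\tfrac12v_{Q_k},\qquad0\leq k\leq n.
\]
For $x\in Q_n$ we have $\M^\mu_{\mc{D}}f(x)\geq\ip{f}^\mu_{Q_k}$ for every $k$, and hence
\[
\mathbf{E}'\M^\mu_{\mc{D}}f(x)\geq\tfrac12\sup_{0\leq k\leq n}v_{Q_k}.
\]
Jensen's inequality now yields $\mathbf{E}\nrm{\M^\mu_{\mc{D}}f(x)}_E^2\geq\frac14\EE\nrm{F^*}_E^2$. Integrating over the cubes of $\mc{L}$ and using \eqref{eq:input}, we obtain
\[
\tfrac14\sum_{Q\in\mc{L}}\mu(Q)\,\EE\nrm{F^*}_E^2\leq\mathbf{E}\,\nrm[\big]{\M^\mu_{\mc{D}}f}^2_{L^2(\mu;E)}\leq K^2\mu(R)\,\EE\nrm{F}_E^2.
\]
Finally, let $\mc{L}$ increase to $\mc{G}_n(R)$ and use \eqref{eq:levelsets}.
\end{proof}

For the Lebesgue measure and $R=[0,1)$ we have $\bigcup_{k=0}^n\mc{G}_k(R)=\mc{I}_n$ and $N_R=\infty$. Thus every positive martingale of length $n$, however many atoms it has, satisfies
\begin{equation}\label{eq:general}
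\EE\nrm{F^*}_E^2\leq4H_n(E)^2\,\EE\nrm{F}_E^2.
\end{equation}

For a general measure we need a cube on which $N_R$ is often large. The next lemma is a simple form of the Carleson--Garnett condensation lemma, which is also used in \cite{KM22}.

\begin{lemma}\label{lemma:condensation}
If $n\geq1$ is an integer with $2n<N_1(\mu)$, then some dyadic cube $R$ satisfies $\mu(N_R>n)>\frac12\mu(R)$.
\end{lemma}

\begin{proof}
Suppose not. Since $\mc{G}_{(j+1)n}(R)$ is the union of the collections $\mc{G}_n(Q)$ over $Q\in\mc{G}_{jn}(R)$, induction and \eqref{eq:levelsets} give $\mu(N_R>jn)\leq2^{-j}\mu(R)$ for all $R$ and $j\geq0$. Then
\[
\int_RN_R\dd\mu=\sum_{k\geq0}\mu(N_R>k)\leq2n\,\mu(R)
\]
for all $R$, which contradicts $2n<N_1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:necessity}]
Assume that \eqref{eq:domination} holds with a constant $C$.

First we prove the upper estimate. Let $n\leq N_\infty(\mu)$ be finite, take a halving chain $\mc{D}=\{Q_1,\dots,Q_n\}$, and put $Q_{n+1}:=\varnothing$. Given $e_1,\dots,e_n\in E$, we may assume by the symmetry of $Y$ that $\nrm{e_1}_E\geq\dots\geq\nrm{e_n}_E$. The function $f:=\sum_{k=1}^n\abs{e_k}\ind_{Q_k\setminus Q_{k+1}}$ satisfies
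\[
\ip{f}^\mu_{Q_k}\geq\tfrac12\abs{e_k},\qquad\ip{\nrm{f}_E}^\mu_{Q_k}\leq\nrm{e_k}_E.
\]
Since $\mu(Q_n)>0$, we can evaluate \eqref{eq:domination} at a point of $Q_n$. This gives $\frac12\nrm{\sup_k\abs{e_k}}_E\leq C\nrm{(\nrm{e_k}_E)_k}_Y$, so $U_n(E,Y)\leq2C$.

Next we prove the maximal inequality. Sparse operators have norm at most $8$ on $L^2(\mu)$, so Proposition \ref{prop:transference} applies to every cube with $K=8C$. In the definition of $H_n(E)$ it suffices to consider positive functions that are constant on the dyadic intervals of length $2^{-n}$, and these are positive martingales of length $n$. With the cube from Lemma \ref{lemma:condensation} we conclude that
\[
H_n(E)\leq\sqrt8\,K\leq24C\qquad\text{for all integers }1\leq n<N_1(\mu)/2.
\]
This settles the case $N_1(\mu)=\infty$. If $2<N_1(\mu)<\infty$, the largest such $n$ satisfies $N_1(\mu)\leq2(n+1)\leq4n$, and \eqref{eq:subadditive} gives $H_{N_1(\mu)}(E)\leq4H_n(E)\leq96C$. If $N_1(\mu)\leq2$, then $H_{N_1(\mu)}(E)\leq3\leq3C$.
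\end{proof}

\section{Sparse domination for general measures}\label{section:sufficiency}

We now turn to Theorem \ref{theorem:sufficiency}. The stopping condition is the lattice-valued one of \cite{Ha17,HL19}. What has to be supplied is a threshold of the correct size.

\begin{lemma}\label{lemma:local}
Assume that $\kappa:=192H_{N_1(\mu)}(E)$ is finite. Let $\mc{D}$ be a finite collection of dyadic subcubes of a dyadic cube $S$, and let $f\colon\R^d\to E_+$ be locally integrable. Then
\begin{equation}\label{eq:local}
\mu\Big(\nrm[\big]{\M^\mu_{\mc{D}}f}_E>\kappa\,\ip{\nrm{f}_E}^\mu_S\Big)\leq\tfrac12\mu(S).
\end{equation}
\end{lemma}

\begin{proof}
For $Q\in\mc{D}$, let $Q^\sharp$ be the smallest cube of $\mc{G}(S)$ that contains $Q$. As $Q$ lies in no halving child of $Q^\sharp$, we have $\mu(Q)>\frac12\mu(Q^\sharp)$. Therefore
\begin{equation}\label{eq:sharp}
\ip{f}^\mu_Q\ind_Q\leq2\ip{f}^\mu_{Q^\sharp}\ind_{Q^\sharp}.
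\end{equation}
Let $\mc{T}$ be the finite collection of the cubes $Q^\sharp$ and their ancestors in $\mc{G}(S)$. If $N_1(\mu)<\infty$, put $n:=4\lceil N_1(\mu)\rceil$. Otherwise, let $n$ be an integer exceeding all generations that occur in $\mc{T}$. Let $B$ be the union of the cubes of $\mc{T}$ of generation greater than $n$. In both cases
\[
\mu(B)\leq\tfrac14\mu(S),\qquad H_n(E)\leq4H_{N_1(\mu)}(E).
\]
In the first case this follows from \eqref{eq:levelsets}, Markov's inequality and \eqref{eq:subadditive}. In the second case $B$ is empty and $H_n\leq H_\infty$.

Equip $S$ with the probability measure $\mu/\mu(S)$, and let $\mc{P}_k$ be the partition generated by the cubes of $\mc{T}$ of generation at most $k$, with null atoms discarded. Then $F:=\EE_nf$ is a positive martingale of length $n$, and $\EE\nrm{F}_E\leq\ip{\nrm{f}_E}^\mu_S$. Each cube of $\mc{T}$ of generation $k$ is an atom of $\mc{P}_k$, so \eqref{eq:sharp} gives $\M^\mu_{\mc{D}}f\leq2F^*$ almost everywhere on $S\setminus B$. By Lemma \ref{lemma:weak}, which is a consequence of \eqref{eq:general}, we have $\nrm{F^*}_E\leq24H_n(E)\ip{\nrm{f}_E}^\mu_S$ outside a set of measure at most $\frac14\mu(S)$. Since $2\cdot24\cdot4=192$, this proves \eqref{eq:local}.
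\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sufficiency}]
We may assume that the right-hand side is finite and that $f\geq0$. Let $\kappa$ be as in Lemma \ref{lemma:local}. The \emph{stopping children} of $S\in\mc{D}$ are the maximal cubes $S'\in\mc{D}$ with $S'\subseteq S$ and
\begin{equation}\label{eq:stopping}
\nrm[\Big]{\sup_{Q\in\mc{D},\,S'\subseteq Q\subseteq S}\ip{f}^\mu_Q}_E>\kappa\,\ip{\nrm{f}_E}^\mu_S.
\end{equation}
As $\kappa\geq1$, they are proper subcubes of $S$. Let $\mc{S}$ consist of the maximal cubes of $\mc{D}$, their stopping children, the stopping children of those, and so on.

The stopping children of $S$ lie in the set estimated in \eqref{eq:local}, formed with the cubes of $\mc{D}$ contained in $S$. Hence they cover at most half of the measure of $S$. Consequently $\mc{S}$ is sparse. Moreover, the cubes of $\mc{S}$ containing a given point form a halving chain, so there are at most $N_\infty(\mu)$ of them.

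For $Q\in\mc{D}$, let $\pi(Q)$ be the smallest cube of $\mc{S}$ containing $Q$, and put
\[
e_S(x):=\sup_{Q\in\mc{D},\,\pi(Q)=S}\ip{f}^\mu_Q\ind_Q(x),\qquad S\in\mc{S}.
\]
If $x\in S$, then the smallest cube $S'\in\mc{D}$ with $x\in S'$ and $\pi(S')=S$ does not satisfy \eqref{eq:stopping}. Thus
\begin{equation}\label{eq:pieces}
\M^\mu_{\mc{D}}f(x)=\sup_{S\in\mc{S}}e_S(x),\qquad\nrm{e_S(x)}_E\leq\kappa\,\ip{\nrm{f}_E}^\mu_S\ind_S(x).
\end{equation}
At most $N_\infty(\mu)$ of the vectors $e_S(x)$ are nonzero, and therefore
\[
\nrm[\big]{\M^\mu_{\mc{D}}f(x)}_E\leq\kappa\,U_{N_\infty(\mu)}(E,Y)\,\mc{A}^\mu_{Y,\mc{S}}(\nrm{f}_E)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:norm}]
Denote the left-hand side by $K_p$. Since $U_\infty(E,\ell^1)=1$, Theorem \ref{theorem:sufficiency} and the $L^p$-bound for sparse operators give $K_p\lesssim_pH_{N_1(\mu)}(E)$. Conversely, by \cite[Proposition A.1]{HL19} the norms of $\M^\mu_{\mc{D}}\colon L^1(\mu;E)\to L^{1,\infty}(\mu;E)$ are at most $c_pK_p$, where $c_p$ depends only on $p$. So \eqref{eq:local} holds with $\kappa=2c_pK_p$, and the preceding proof gives $C(E,\mu,\ell^1)\leq2c_pK_p$. Now apply Theorem \ref{theorem:necessity}.
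\end{proof}

The next result shows that both the product and the maximum are attained, whatever the sizes of the two constants.

\begin{proposition}[Optimality of the bounds]\label{prop:optimal}
Let $1<r<q<\infty$ and $m,n\in\N$, and let $Z_n=\ell^\infty(\ell^q_n)$. The lattices $E_1:=\ell^r_m(Z_n)$ and $E_2:=\ell^r_m\oplus_\infty Z_n$ satisfy
\[
H_\infty(E_i)\eqsim_r n^{1/q},\qquad U_\infty(E_i,\ell^q)=m^{1/r-1/q},\qquad i=1,2.
\]
For the Lebesgue measure on $\R$,
\[
C(E_1,\mathrm{d}x,\ell^q)\eqsim_r n^{1/q}m^{1/r-1/q},\qquad C(E_2,\mathrm{d}x,\ell^q)\eqsim_r\max\{n^{1/q},m^{1/r-1/q}\}.
\]
\end{proposition}

\begin{proof}
We omit the measure from the notation and write $M_{\mc{D}}$ for the scalar maximal operator. Both lattices contain $\ell^r_m$ and $Z_n$ as sublattices, which together with \eqref{eq:g} gives the lower bounds for $H_\infty$ and $U_\infty$. The upper bound for $U_\infty$ follows by comparing the norms of $\ell^r_m$ and $\ell^q_m$. The upper bound for $H_\infty$ follows from the Fefferman--Stein inequality in $L^2(\ell^r)$ and the estimate
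\begin{equation}\label{eq:Z}
\nrm[\big]{\M_{\mc{D}}h}_{Z_n}\leq n^{1/q}M_{\mc{D}}(\nrm{h}_{Z_n}).
\end{equation}
By Theorems \ref{theorem:necessity} and \ref{theorem:sufficiency}, it remains to bound the domination constant of $E_1$ from below and that of $E_2$ from above.

For $E_1$, put $\mc{J}_0:=\{[0,1)\}$ and proceed as follows for $k=1,\dots,m$. Divide each $J\in\mc{J}_{k-1}$ into $2^n$ equal intervals, and let $\mc{J}_k$ consist of their left halves. On their right halves, let the $k$-th coordinate of $f$ be the function $g$ of Example \ref{example:Z}, rescaled to $J$. Elsewhere let this coordinate be zero. The coordinates have disjoint supports, so $\nrm{f}_{E_1}\leq1$. Over a dyadic subinterval of $J$ of length at least $2^{-n}\abs{J}$, the average of the $k$-th coordinate is half that of the rescaled $g$.

Let $\mc{D}:=\mc{I}_{m(n+1)}$ and let $A$ be the union of the intervals in $\mc{J}_m$, so that $\abs{A}=2^{-m}$. By \eqref{eq:g} we have $\nrm{\M_{\mc{D}}f}_{E_1}\geq\frac14n^{1/q}m^{1/r}$ on $A$. On the other hand, for sparse $\mc{S}\subseteq\mc{D}$ the weak $L^1$-bound of $M_{\mc{D}}$ gives
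\[
\int_A\sum_{S\in\mc{S}}\ind_S\dd x\leq2\int_0^1M_{\mc{D}}\ind_A\dd x\leq2\int_0^1\min\{1,\abs{A}/\lambda\}\dd\lambda\leq4m\abs{A}.
\]
So $\mc{A}_{q,\mc{S}}(\nrm{f}_{E_1})\leq(4m)^{1/q}$ on a subset of $A$ of positive measure. This proves the lower bound.

For $E_2$, let $f=(f_1,f_2)$. Apply the proof of Theorem \ref{theorem:sufficiency} to the function $(\abs{f_1},\nrm{f_2}_{Z_n})$, which takes values in $\ell^r_m\oplus_\infty\R$ and has the same pointwise norm as $f$. Here $\kappa\lesssim_r1$, and \eqref{eq:pieces} yields
\[
\nrm[\big]{\M_{\mc{D}}f_1}_{\ell^r_m}\leq\kappa\,m^{1/r-1/q}\mc{A}_{q,\mc{S}}(\nrm{f}_{E_2}),\qquad M_{\mc{D}}(\nrm{f_2}_{Z_n})\leq\kappa\,\mc{A}_{q,\mc{S}}(\nrm{f}_{E_2}).
\]
Combining this with \eqref{eq:Z} proves the upper bound.
\end{proof}

\section{Sharp weighted estimates for non-dyadic maximal functions}\label{section:weights}

In \cite[Section 5]{HL19}, weighted bounds are derived from $q$-convexity, and their exponents are shown to be sharp up to the endpoint. The optimal norm $E_U$ leads to necessary and sufficient conditions.

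\subsection*{Notation and known estimates}
Now $\mu$ is the Lebesgue measure, and we omit it from the notation. By a norm of $\M$ we mean the supremum of the corresponding norms of $\M_{\mc{Q}}$ over all finite collections $\mc{Q}$ of axis-parallel cubes. The Muckenhoupt characteristic is $[w]_{A_r}:=\sup_Q\ip{w}_Q\ip{w^{-1/(r-1)}}_Q^{r-1}$, with the usual modification for $r=1$.

Let $1\leq q<p<\infty$, $w\in A_p$, $t:=[w]_{A_p}$ and $\sigma:=w^{1-p'}$. For sparse $\mc{S}$ and $R\in\mc{S}$ we have
\begin{align}
\nrm{\mc{A}_{1,\mc{S}}}_{L^p(w)\to L^p(w)}&\lesssim t^{\max\{1,1/(p-1)\}},\label{eq:knownstrong}\\
\nrm{\mc{A}_{q,\mc{S}}}_{L^p(w)\to L^{p,\infty}(w)}&\lesssim t^{1/q},\label{eq:knownweak}\\
\nrm[\Big]{\sum_{S\in\mc{S},\,S\subseteq R}\ip{\sigma}_S\ind_S}_{L^p(w)}&\lesssim t^{1/(p-1)}\sigma(R)^{1/p}.\label{eq:knowntesting}
\end{align}
These are \cite[Theorems 1.1, 1.2 and Proposition 1.4]{HLi18}, combined with the standard bounds $[w]_{A_\infty}\lesssim t$ and $[\sigma]_{A_\infty}\lesssim t^{1/(p-1)}$.

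\subsection*{Characterization of the weighted bounds}
For $\alpha>0$, consider the condition
\begin{equation}\label{eq:equalnorm}
\nrm[\Big]{\sup_{1\leq k\leq n}\abs{e_k}}_E\lesssim n^\alpha\max_{1\leq k\leq n}\nrm{e_k}_E,\qquad n\in\N,\ e_1,\dots,e_n\in E.
\end{equation}
For $\alpha=1/q$ this is the upper $q$-estimate restricted to vectors of equal norm.

\begin{theorem}\label{theorem:weights}
Let $E$ have the Hardy--Littlewood property and let $p\in(1,\infty)$.
\begin{enumerate}[(i)]
\item For $r\in[1,p)$ and $n\in\N$,
\[
\sup_{[w]_{A_r}\leq n}\nrm{\M}_{L^p(w;E)\to L^p(w;E)}\eqsim_{E,p,r,d}n^{1/p}\,U_n(E,\ell^p).
\]
\item Let $\alpha>1/p$. The bound $\nrm{\M}_{L^p(w;E)\to L^{p,\infty}(w;E)}\lesssim[w]_{A_p}^\alpha$ holds for all $w\in A_p$ if and only if \eqref{eq:equalnorm} holds.
\item Let $\alpha>0$. The bound $\nrm{\M}_{L^p(w;E)\to L^p(w;E)}\lesssim[w]_{A_p}^\alpha$ holds for all $w\in A_p$ if and only if $\alpha\geq1/(p-1)$ and \eqref{eq:equalnorm} holds.
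\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Lower bounds.} For $m\in\N$, the weight $w(x):=\abs{x}^{-d(1-1/m)}$ satisfies $[w]_{A_1}\leq c_dm$. The cubes $Q_k:=[0,2^{-k})^d$ satisfy $w(Q_k\setminus Q_{k+1})\leq2^d$ and $w(Q_{m+1})\gtrsim_dm$. For $f:=\sum_{k=1}^m\abs{e_k}\ind_{Q_k\setminus Q_{k+1}}$, the maximal function over $Q_1,\dots,Q_m$ is at least $\frac12\sup_k\abs{e_k}$ on $Q_{m+1}$. Hence
\[
\nrm{\M}_{L^p(w;E)\to L^{p,\infty}(w;E)}\gtrsim m^{1/p}U_m(E,\ell^p)\geq U_m(E,\ell^\infty).
\]
This proves the necessity of \eqref{eq:equalnorm} in (ii) and (iii). With $m=\lfloor n/c_d\rfloor$ and \eqref{eq:subadditive}, it also gives the lower bound in (i) for $n\geq c_d$. For $n<c_d$ take $w=1$. The condition $\alpha\geq1/(p-1)$ in (iii) is necessary already for scalar functions \cite{Bu93}.

\emph{Reduction of the upper bounds.} Every cube lies in a cube of comparable size from one of $3^d$ dyadic systems \cite[Lemma 3.2.26]{HNVW16}. By Theorem \ref{theorem:sufficiency} and its proof, it therefore suffices to estimate $\mc{A}_{E_U,\mc{S}}g$ for scalar $g\geq0$, where $\mc{S}$ is finite and the stopping children of each $S\in\mc{S}$ cover at most half of $S$.

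\emph{Upper bound in} (i). Let $E_S$ be $S$ minus its stopping children. The $A_r$-condition gives $w(E_S)\geq2^{-r}w(S)/n$. Hence, with $J:=\lceil2^r\rceil n$, the descendants of $S$ after $J$ stopping generations have total $w$-measure at most $(1-2^{-r}/n)^Jw(S)\leq\frac12w(S)$. Sorting the cubes by their stopping generation modulo $J$, we split $\mc{S}$ into collections $\mc{S}_1,\dots,\mc{S}_J$ that are sparse with respect to $w$. Grouping the vectors in the definition of $E_U$ in the same way gives
\[
\mc{A}_{E_U,\mc{S}}g\leq U_J(E,\ell^p)\Big(\sum_{j=1}^J(\mc{A}_{1,\mc{S}_j}g)^p\Big)^{1/p}.
\]
By \eqref{eq:sparsebound} for the measure $w$, and by \eqref{eq:subadditive},
\[
\nrm{\mc{A}_{E_U,\mc{S}}g}_{L^p(w)}^p\lesssim U_n(E,\ell^p)^p\sum_{S\in\mc{S}}\ip{g}_S^p\,w(S).
\]
Let $s:=p/(p-r+1)\in[1,p)$. H\"older's inequality gives $\ip{g}_S^p\ip{w}_S\leq[w]_{A_r}\ip{g^sw^{s/p}}_S^{p/s}$. By sparseness and the maximal inequality in $L^{p/s}$, the last sum is at most a constant times $n\nrm{g}_{L^p(w)}^p$.

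\emph{Upper bound in} (ii). For $\alpha\geq1$ use \eqref{eq:knownweak} with $q=1$. Otherwise, choose $\varepsilon>0$ such that $1/q_\pm:=\alpha\pm\varepsilon$ both lie in $(1/p,1)$. Let $a^*$ be the nonincreasing rearrangement of $\abs{a}$. Splitting it into blocks of length $2^j$ and using \eqref{eq:equalnorm}, we get
\begin{align*}
\nrm{a}_{E_U}\lesssim\sum_{j\geq0}2^{j\alpha}a^*_{2^j}&\leq\sum_{2^j>t}2^{-j\varepsilon}\nrm{a}_{\ell^{q_+}}+\sum_{1\leq2^j\leq t}2^{j\varepsilon}\nrm{a}_{\ell^{q_-}}\\
&\lesssim t^{-\varepsilon}\nrm{a}_{\ell^{q_+}}+t^{\varepsilon}\nrm{a}_{\ell^{q_-}}.
\end{align*}
By \eqref{eq:knownweak} it follows that
\begin{equation}\label{eq:weakEU}
\nrm{\mc{A}_{E_U,\mc{S}}}_{L^p(w)\to L^{p,\infty}(w)}\lesssim t^\alpha.
\end{equation}

\emph{Upper bound in} (iii). For $\alpha\geq1$ use \eqref{eq:knownstrong}. Otherwise we combine \eqref{eq:weakEU}, which is available because $\alpha\geq1/(p-1)>1/p$, with the testing estimate \eqref{eq:knowntesting}, in the manner of Sawyer \cite{Sa88}.

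Write $g=h\sigma$ and $a_S:=\ip{h}^\sigma_S$. Let $\mc{R}\subseteq\mc{S}$ be the principal cubes: start with the maximal cubes of $\mc{S}$, and inside each selected $R$ select the maximal $S\in\mc{S}$ with $a_S>2a_R$. This collection is sparse with respect to $\sigma$, so the numbers $\gamma_R:=a_R^p\sigma(R)$ satisfy $\sum_{R\in\mc{R}}\gamma_R\lesssim\nrm{g}_{L^p(w)}^p$. Let $\pi(S)$ be the smallest principal cube containing $S$, and for $\mc{R}'\subseteq\mc{R}$ put
\[
T_{\mc{R}'}:=\nrm[\big]{\big(a_{\pi(S)}\ip{\sigma}_S\ind_S\big)_{S\in\mc{S},\,\pi(S)\in\mc{R}'}}_{E_U}.
\]
Then $\mc{A}_{E_U,\mc{S}}g\leq2T_{\mc{R}}$. Applying \eqref{eq:weakEU} to the function $\sigma\sup_{R\in\mc{R}'}a_R\ind_R$, and using \eqref{eq:knowntesting}, we obtain
\begin{equation}\label{eq:twobounds}
\nrm{T_{\mc{R}'}}_{L^{p,\infty}(w)}^p\lesssim t^{\alpha p}\sum_{R\in\mc{R}'}\gamma_R,\qquad\nrm{T_{\{R\}}}_{L^p(w)}^p\lesssim t^{\alpha p}\gamma_R.
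\end{equation}

The function $T_{\{R'\in\mc{R}:R'\supsetneq R\}}$ is constant on $R$. Call its value $\rho_R$, and let $\mc{R}_k:=\{R\in\mc{R}:2^k<\rho_R\leq2^{k+2}\}$ for $k\in\mathbb{Z}$. Suppose that $T_{\mc{R}}(x)>2^{k+2}$. Let $R_1\supsetneq\dots\supsetneq R_m$ be the principal cubes containing $x$, and put $\rho_j:=\rho_{R_j}$ and $\rho_{m+1}:=T_{\mc{R}}(x)$. Then $0=\rho_1\leq\dots\leq\rho_{m+1}$. Let $i$ and $j$ be the last indices with $\rho_i\leq2^k$ and $\rho_j\leq2^{k+2}$. Since $R_{i+1},\dots,R_j\in\mc{R}_k$, the triangle inequality gives
\[
2^{k+2}<\rho_{j+1}\leq2^k+T_{\{R_i\}}(x)+T_{\mc{R}_k}(x).
\]
Consequently,
\[
w(T_{\mc{R}}>2^{k+2})\leq\sum_{R\in\mc{R}}w(T_{\{R\}}>2^k)+w(T_{\mc{R}_k}>2^k).
\]
Multiply by $2^{kp}$ and sum over $k$. Each $R$ belongs to at most two of the collections $\mc{R}_k$, so \eqref{eq:twobounds} gives $\nrm{T_{\mc{R}}}_{L^p(w)}^p\lesssim t^{\alpha p}\sum_R\gamma_R\lesssim t^{\alpha p}\nrm{g}_{L^p(w)}^p$.
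\end{proof}

\begin{remark}
By (i) and Corollary \ref{corollary:classes}, domination with an exponent $q\in(1,\infty)$ for the Lebesgue measure is equivalent to the bound $\nrm{\M}_{L^q(w;E)\to L^q(w;E)}\lesssim[w]_{A_1}^{1/q}$ for all $w\in A_1$. Parts (ii) and (iii) concern bounds by powers of $[w]_{A_p}$ only, and we do not treat the weak-type exponent $\alpha=1/p$.
\end{remark}

\appendix

\section{A weak-type bound for martingales of fixed length}\label{section:appendix}

We deduce from \eqref{eq:general} the estimate used in Lemma \ref{lemma:local}. The argument is a martingale form of the decomposition in \cite[Appendix A]{HL19}, closely related to Gundy's decomposition. We include it to show that the length of the martingale is preserved.

\begin{lemma}\label{lemma:weak}
Every positive martingale of length $n$ satisfies
\[
\PP\big(\nrm{F^*}_E>24H_n(E)\,\EE\nrm{F}_E\big)\leq\tfrac14.
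\]
\end{lemma}

\begin{proof}
We may assume that $\EE\nrm{F}_E=1$. Let $\tau$ be the first $k\leq n$ with $\EE_k\nrm{F}_E>8$, and let $\tau:=n+1$ if there is none. Then $\tau\geq1$ and $\PP(\tau\leq n)\leq\frac18$. Put
\[
G:=\sum_{k=1}^{n+1}\EE_{k-1}(F\ind_{\{\tau=k\}}),\qquad b_k:=\EE_{k-1}(\nrm{F}_E\ind_{\{\tau=k\}}).
\]
With the same partitions, $G$ is a positive martingale of length $n$. For $0\leq j\leq n$,
\[
\EE_jG\geq\sum_{k>j}\EE_j(F\ind_{\{\tau=k\}})=F_j\ind_{\{\tau>j\}},
\]
so $F^*\leq G^*$ on $\{\tau=n+1\}$. Moreover, $\nrm{G}_E\leq\sum_kb_k$ and
\[
\EE_{k-1}\sum_{l\geq k}b_l=\ind_{\{\tau\geq k\}}\EE_{k-1}\nrm{F}_E\leq8.
\]
Since $b_k$ is $\mc{P}_{k-1}$-measurable, it follows that
\[
\EE\nrm{G}_E^2\leq2\sum_k\EE\Big(b_k\sum_{l\geq k}b_l\Big)\leq16\sum_k\EE b_k=16.
\]
By \eqref{eq:general} and Chebyshev's inequality, $\PP(\nrm{G^*}_E>24H_n(E))\leq64/24^2=\frac19$. The lemma follows because $\frac18+\frac19<\frac14$.
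\end{proof}

\end{document}
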